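\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}

\title{Fundamental forces and the Bianchi identity: when an action is implied}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dadhich has proposed that the dynamics of a fundamental force should be obtained from the Bianchi identity, with no action assumed. We determine exactly how far the identity can replace the action for gravity coupled to a gauge field with nontrivial compact connected group $G$, in every dimension $n\ge4$ and every signature. \emph{Covariant field equations that obey the two contracted Bianchi identities are necessarily Euler--Lagrange equations up to third order in derivatives when $G=U(1)$, and up to second order for every other $G$. Both bounds are sharp.} The second order statement was known. We prove the third order theorem for the Einstein--Maxwell system, and we construct polynomial equations that obey both identities and have no Lagrangian, of order four for $U(1)$ and of order three for all other groups.
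\end{abstract}

\maketitle

\section{Introduction}

The Einstein tensor is divergence free, and so are the left-hand sides of the Maxwell and Yang--Mills equations. These identities make the equations compatible with conservation of energy-momentum and charge. Dadhich \cite{Dadhich} takes them as the starting point. For each force he uses identities of the curvature to find a conserved expression, equates it to a source, and so reaches the equation of motion without an action.

This produces one solution of the identities for each force. There are many others, since by Noether's second theorem every invariant action supplies one. The real test of the proposal is therefore the converse. Do the identities already contain the action principle, or do they allow dynamics that no action describes? This is an instance of a problem posed by Takens \cite{Takens}.

For the metric alone, Lovelock \cite{Lovelock} classified the conserved tensors of second order. Anderson and Pohjanpelto \cite{AP12} proved that those of third order are locally variational, and Navarro and Navarro \cite{NN3} have classified the parity-even ones. The latter authors also found a non-variational tensor of order $4n+3$, and have announced one of order five for $n\ge4$ \cite{NN}.

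Gauge fields on a fixed flat background were studied in \cite{AP96,MPV}. There, translation and gauge symmetry with their conservation laws imply an action at second order, but in general not at third \cite{MPV}. For gauge fields coupled to gravity, Horndeski's second order classification \cite{Horndeski} assumes an action. A general theorem of Dafinger \cite{Dafinger} shows that second order equations of the coupled system have one locally. To our knowledge this is the best positive result for the coupled system, and it leaves open the order at which the action is lost.

We show that this order is four for electromagnetism and three for every larger compact gauge group. The main step is the third order theorem for $U(1)$. It holds for all $n\ge2$ and contains the local theorem of \cite{AP12} as a special case. We assume no polynomial dependence, scaling law or flat space limit.

Section II first sets up the identities and then treats the Abelian and the non-Abelian forces in turn. Section III combines the results into one statement, and Section IV discusses its meaning and its limits.

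\section{Equations of motion and the Bianchi identity}

\subsection{Identities common to all the forces}

We work in local coordinates and a local gauge, with $n\ge2$ and a fixed signature. The group $G$ is compact and connected, with Lie algebra $\g\ne0$. The fields are $u=(g_{ab},A_a)$ and $F$ is the gauge curvature. The derivative $\nabla$ is both metric and gauge covariant, and $\partial$ is the total coordinate derivative. Let $W$ be the space of covectors. A variation $v=(h,a)$ of $u$ takes values in
\[
V=S^2W\oplus(W\otimes\g).
\]

A \emph{system of order $k$} is a pair $T=(E^{ab},J^a)$ of smooth functions on the whole space of $k$-jets of $u$, with $E$ symmetric and $J$ valued in $\g^*$. We write $T\cdot v=E^{ab}h_{ab}+J^a\cdot a_a$. The system is \emph{covariant} if $E$ and $J$ are tensor densities, $E$ is gauge invariant and $J$ transforms in the coadjoint representation. It is \emph{conserved} if, for all fields,
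\begin{equation}\label{bianchi}
\nabla_aJ^a=0,\qquad 2\nabla_bE^b{}_a=J^b\cdot F_{ab}.
\end{equation}
These are the contracted Bianchi identities of the coupled Einstein--Yang--Mills equations. Our positive results use only orientation-preserving coordinate changes, while our examples are covariant under all of them.

A vector field $\xi$ and a $\g$-valued function $\epsilon$ define the \emph{gauge variation}
\[
w=(\mathcal L_\xi g,\ \mathcal L_\xi A+\nabla\epsilon).
\]
Since $\mathcal L_\xi A=\iota_\xi F+\nabla(\iota_\xi A)$, the identities (\ref{bianchi}) say that $\int T\cdot w=0$ whenever $\xi,\epsilon$ have compact support.

Let $\ell$ be the linearization of $T$ and $\ell^*$ its formal adjoint. The Helmholtz operator $H=\ell-\ell^*$ is, in multi-index notation,
\begin{equation}\label{helm}
(Hv)_A=\sum_I\left[\frac{\partial T_A}{\partial u^B_I}\,\partial_Iv^B-(-1)^{|I|}\partial_I\!\left(\frac{\partial T_B}{\partial u^A_I}\,v^B\right)\right].
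\end{equation}
The system is locally an Euler--Lagrange expression if and only if $H=0$ \cite{Olver}, and we then call it \emph{variational}. We write $Hv=\sum_jH_j(\partial^jv)$, and $H_{\ge r}$ for the sum of the terms with $j\ge r$. The next two lemmas are known for metrics \cite{AP12}, and the proofs carry over.

\begin{lemma}\label{basic}
If $T$ is covariant and conserved, then $Hw=0$ for every gauge variation $w$.
\end{lemma}

\begin{proof}
The claim is pointwise, so let $\xi,\epsilon$ have compact support. The variation $w$ is affine in $u$, with linear part $w'(v)=(\mathcal L_\xi h,\mathcal L_\xi a+[a,\epsilon])$. Varying $\int T\cdot w=0$ gives $\int(w\cdot\ell v+T\cdot w'(v))=0$. Covariance gives $\int(v\cdot\ell w+T\cdot w'(v))=0$. The difference is $\int v\cdot Hw=0$, and $v$ is arbitrary.
\end{proof}

The \emph{polarization} of a homogeneous polynomial of degree $e$ in derivatives of $u$ is the coefficient of $t_1\cdots t_e$ after the substitution
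\[
\partial^ju=\sum_i t_i\,z_i\otimes p_i^{\,j},\qquad z_i\in V,\quad p_i\in W.
\]
Such jets span every finite jet space, so the polarization determines the polynomial. For $p\in W$ put $V_p=(p\odot W)\oplus(p\otimes\g)\subset V$, where $\odot$ is the symmetric product.

\begin{lemma}\label{poly}
A conserved system of order $k\ge2$ is a polynomial of degree at most $n-1$ in $\partial^ku$. The polarization of the degree $e$ part of $z_0\cdot T$ vanishes when $z_0\in V_{p_1}+\dots+V_{p_e}$.
\end{lemma}

\begin{proof}
Differentiate (\ref{bianchi}) with respect to $\partial^{k+1}u$ in the direction $z\otimes p^{k+1}$. This shows that the derivative of $z_0\cdot T$ in the direction $z\otimes p^k$ vanishes for $z_0\in V_p$. Hence its $e$-th derivative in the directions $z_i\otimes p_i^k$ vanishes for $z_0\in\sum_iV_{p_i}$. For $e=n$ and generic $p_i$ this sum is all of $V$.
\end{proof}

Fix $r\ge1$ and consider polynomials in the $\partial^ju$ with $j>r$, whose coefficients are smooth functions of the $r$-jet. \emph{Degree} will mean total degree in these variables. We give $\partial^ju$ the \emph{weight} $j-r$. Degree never exceeds weight, and $\partial$ raises weight by at most one. An operator $K=\sum_{j\ge r}K_j\partial^j$ has weight at most $m$ if each $K_j$ has weight at most $m-(j-r)$. Part (a) of the next lemma is a polarization argument of the kind used in \cite{AP95}.

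\begin{lemma}\label{trans}
Fix an $r$-jet of $u$ at the origin and a space $\Xi$ of constant vectors of dimension $\nu$.

(a) Let $K=\sum_{j\ge r}K_j\partial^j$ have coefficients of degree less than $\nu$. If $K(\partial_\xi u)=0$ for all $\xi\in\Xi$, then $K=0$.

(b) Let $T$ be covariant and conserved, and let $H_{\ge r}$ have weight less than $\nu$. Suppose each $\xi_0\in\Xi$ is the value $\xi(0)$ for a gauge variation whose $(r-1)$-jet vanishes at the origin, with $\xi,\epsilon$ depending only on the given $r$-jet. Then $H_{\ge r}=0$ over that $r$-jet.
\end{lemma}

\begin{proof}
(a) Different degrees do not mix, so let the coefficients be homogeneous of degree $e<\nu$. Polarizing $K(\partial_\xi u)=0$ gives
\[
\sum_{i=0}^ep_i(\xi)\,\widetilde K_i=0 .
\]
Here $\widetilde K_i$ is the polarization of $K$ with $(z_i,p_i)$ as its argument and the other pairs in its coefficients. For generic $p_0,\dots,p_e$ the restrictions to $\Xi$ are independent. So each $\widetilde K_i$ vanishes, and $K=0$.

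(b) Suppose $H_{\ge r}\ne0$, and let $K\ne0$ be its part of highest weight. For $j\ge r$, the derivative $\partial^jw(0)$ equals $\partial^j\partial_{\xi_0}u$, which has weight $j-r+1$, plus terms of weight at most $j-r$. The highest weight part of $Hw=0$ is therefore $K(\partial_{\xi_0}u)=0$. This contradicts (a).
\end{proof}

The following special case of Dafinger's theorem \cite{Dafinger} is now immediate.

\begin{proposition}\label{second}
For every $G$, a covariant conserved system of order two is variational.
\end{proposition}

\begin{proof}
Take $r=1$. By Lemma \ref{poly} and (\ref{helm}), $H_{\ge1}$ has weight at most $n-1$. Whatever $\xi(0)$ is, $w(0)$ can be given any value by choosing $\partial\xi(0)$ and $\partial\epsilon(0)$. Lemma \ref{trans}(b) with $\Xi=\R^n$ gives $H_{\ge1}=0$. Then $H_0(w(0))=0$ gives $H_0=0$.
\end{proof}

We need one fact about the gradient of $F$.

\begin{lemma}\label{rank}
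Let $\lambda_1,\dots,\lambda_m$, with $m\le n$, be independent linear forms on $\Lambda^2W\otimes\g$. Over any 1-jet, the covectors $\lambda_j(\nabla_aF)\,dx^a$ are independent for a dense open set of values of $\partial^2u$.
\end{lemma}

\begin{proof}
The tensors $p\wedge z$, with $p\in W$ and $z\in W\otimes\g$, span $\Lambda^2W\otimes\g$. Choose $p_i,z_i$ so that the matrix $\lambda_j(p_i\wedge z_i)$ is invertible, and perturb the $p_i$ to make them independent. Adding $t\sum_i z_i\otimes p_i^2$ to $\partial^2A$ adds $t\sum_i\lambda_j(p_i\wedge z_i)p_i$ to the $j$-th covector. For large $t$ the covectors are independent, and dependence is a polynomial condition.
\end{proof}

Our examples arise as follows. By an \emph{invariant} we mean a gauge invariant polynomial in complete contractions of $F$, the Riemann tensor and their covariant derivatives. A nonzero invariant is nonzero on a dense open set of jets. Let $\Theta(v)$ be a covariantly formed scalar, linear in $v$ and its derivatives, which vanishes pointwise on all gauge variations. For an invariant $\phi$, define $T$ by integrating by parts in
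\begin{equation}\label{recipe}
\int T\cdot v=\int\phi\,\Theta(v)\sqrt{|g|}.
\end{equation}
Then $T$ is covariant and conserved. We shall take $\phi$ to be the scalar curvature $R$, up to an added constant. The symbol of $\delta R$,
\[
\sigma_R(p,h)=p^ap^bh_{ab}-p^ap_a\,h^b{}_b,
\]
is a nonzero polynomial.

\subsection{The Abelian Maxwell force}

In this subsection $G=U(1)$, so $V=S^2W\oplus W$. We first show that the identities imply an action at third order, and then that they fail to do so at fourth order.

For a $V$-valued field $U$, call a function of its jets \emph{linearly gauge invariant} if it is unchanged under
\[
U\mapsto U+(\partial_a\xi_b+\partial_b\xi_a,\ \partial_a\epsilon).
\]
The next lemma limits how nonlinear such a third order equation can be. The alternating form in its proof has a purely metric counterpart in \cite[Lemma 4.1]{NN3}.

\begin{lemma}\label{rigid}
Let $P(\partial^2U,\partial^3U)$ be a nonzero, linearly gauge invariant, $V^*$-valued function which is a homogeneous polynomial of degree $m\ge1$ in $\partial^3U$. Suppose that the part of its Helmholtz operator with coefficients of degree $m-1$ in $\partial^3U,\partial^4U,\dots$ vanishes. Then $2m\le n$.
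\end{lemma}

\begin{proof}
The terms of degree $m-1$ are those in which the dependence of $P$ on $\partial^2U$ is never differentiated. We may therefore freeze $\partial^2U$ at a value where $P\neq0$, and the frozen $P$ is variational. Let $S(z_0,\dots,z_m;p_1,\dots,p_m)$ be the polarization of $z_0\cdot P$. It is a homogeneous cubic in each $p_i$. The polarized Helmholtz condition is
\[
S(z_0,z_1,z_2,\dots;p_1,p_2,\dots)=S(z_1,z_0,z_2,\dots;-p_1-\dots-p_m,\,p_2,\dots).
\]
The terms cubic in $p_1$ show that $S$ changes sign when $z_0$ and $z_1$ are exchanged at fixed $p_i$. The same holds for $z_0$ and any $z_i$, so $S$ is alternating in all the $z_i$.

Gauge invariance makes $S$ vanish for $z_i\in V_{p_i}$. By alternation it vanishes when any $z_j$ lies in any $V_{p_i}$. In particular $m<n$. Choose independent $p_i$ at which $S\ne0$, and put
\[
Q=W/\mathrm{span}(p_1,\dots,p_m),\qquad \nu=\dim Q=n-m .
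\]
Then $S$ defines a nonzero linear form $\omega$ on
\[
\Lambda^{m+1}(S^2Q\oplus Q)=\bigoplus_{k+l=m+1}\Lambda^k(S^2Q)\otimes\Lambda^lQ .
\]

Take any basis $e_1,\dots,e_\nu$ of $Q$ and lift it to $W$. Let $z(e_1)$ be a tuple of monomials $e_a$ and $e_a\odot e_b$ in which $e_1$ occurs $c$ times in all. Modulo $p_1+te_1$ we have $e_1\equiv-p_1/t$, so
\[
S\big(z(e_1);p_1+te_1,p_2,\dots\big)=(-t)^{-c}\,S\big(z(p_1);p_1+te_1,p_2,\dots\big).
\]
The left side is a polynomial in $t$, and the right side is $O(t^{3-c})$ as $t\to\infty$. Hence $\omega$ vanishes on the tuple if $c\ge4$.

Now $\omega$ is nonzero on an irreducible $GL(Q)$-summand of some $\Lambda^k(S^2Q)\otimes\Lambda^lQ$. Let $\mu$ be its Young diagram. The summand is spanned by the translates of its highest weight vector, so in a suitable basis $\omega$ is nonzero on a tuple with $c=\mu_1$. Thus $\mu_1\le3$.

We use two standard decompositions \cite[Ch.~I, \S5 and \S8 Ex.~6]{Macdonald}. First, the diagrams $\lambda$ in $\Lambda^k(S^2Q)$ have $2k$ boxes and Frobenius form $(a_1+1,\dots,a_r+1\,|\,a_1,\dots,a_r)$. Those with $\lambda_1\le3$ are
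\[
\emptyset,\quad(2),\quad(3,1),\quad(3,3),\qquad\text{for }k=0,1,2,3 .
\]
Second, by Pieri's rule $\mu$ arises from such a $\lambda$ by adding $l$ boxes, no two in the same row. There are at most $\nu$ rows, and a row of length three cannot be extended. In the four cases this gives $l\le\nu,\ \nu,\ \nu-1,\ \nu-2$. So $m+1=k+l\le\nu+1=n-m+1$.
\end{proof}

\begin{theorem}\label{third}
For $G=U(1)$ and $n\ge2$, every covariant conserved system of order three is variational.
\end{theorem}

\begin{proof}
Degrees and weights are taken with $r=2$. Put $s=\lfloor n/2\rfloor$.

\emph{Step 1: a normal form.} The operator $H$ is covariant, so we may assume that at the origin
\[
g=\eta,\qquad\partial g=0,\qquad A=0,\qquad\partial_aA_b=\tfrac12F_{ab}.
\]
By continuity we may also assume that $F^a{}_b$ is \emph{regular}, meaning that it has $n$ distinct complex eigenvalues. The skew endomorphisms commuting with $F$ then have the basis $\tau_\alpha=F^{2\alpha-1}$, $\alpha=1,\dots,s$. As bivectors, the $\tau_\alpha$ span the annihilator of the infinitesimal rotations of $F$. By Lemma \ref{rank}, the covectors
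\[
\mu_\alpha(\xi)=\tau_\alpha^{ib}\,\partial_\xi\partial_iA_b
\]
are independent for a dense set of values of $\partial^2u$, which we call generic. Their common kernel $\Xi$ then has dimension $n-s$.

We use three kinds of gauge variation $w=(h,a)$.
\begin{enumerate}
\item[(i)] With $\xi(0)=0$, the value $w(0)$ is arbitrary.
\item[(ii)] With $\xi(0)=0$ and $w(0)=0$, the derivative $\partial w(0)$ is arbitrary subject to $\tau_\alpha^{ib}\partial_ia_b=0$ for all $\alpha$. Indeed $\partial^2\xi$ prescribes $\partial h$, $\partial^2\epsilon$ prescribes $\partial_{(i}a_{b)}$, and the skew matrix $\partial\xi$ rotates $F$.
\item[(iii)] With $\xi$ constant and $\epsilon=-\frac12\xi^aF_{ab}(0)x^b$, we have $w(0)=0$ and $\partial^jw(0)=\partial^j\partial_\xi u$ for $j\ge1$. Here $\tau_\alpha^{ib}\partial_ia_b=\mu_\alpha(\xi)$.
\end{enumerate}
In (i) and (ii), $\partial^jw(0)$ has weight at most $\max(0,j-2)$.

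It suffices to prove that
\begin{equation}\label{goal}
H_{\ge2}\ \text{has weight less than}\ n-s .
\end{equation}
Indeed, for $\xi\in\Xi$ we can subtract a variation (ii) from (iii) to cancel its 1-jet. Then Lemma \ref{trans}(b) gives $H_{\ge2}=0$ at generic 2-jets. There (ii) and (iii) together give every value of $\partial w(0)$, so $H_1=0$. Finally (i) gives $H_0=0$.

\emph{Step 2: the leading part.} Let $d\le n-1$ be the largest degree of $T$ in $\partial^3u$ over all 2-jets. By (\ref{helm}), $H_j$ has weight at most $d+2-j$. If $d<n-s$, then (\ref{goal}) holds. So assume
\[
d\ge n-s .
\]

At the chosen 1-jet let $\bar T=(\bar E,\bar J)$ be the degree $d$ part of $T$. Regard it as a system for a $V$-valued field $U$, depending only on $\partial^2U$ and $\partial^3U$, and identify $\partial^jU$ with $\partial^ju$ for $j\ge2$. In (\ref{helm}), every term in which $T$ is differentiated with respect to $u$ or $\partial u$ has less than the maximal weight. Hence the Helmholtz operator $\bar H$ of $\bar T$ has as its coefficient $\bar H_j$ exactly the weight $d+2-j$ part of $H_j$.

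The system $\bar T$ is linearly gauge invariant. To see this, note that covariance gives $\ell w=0$ at the origin when $\xi,\epsilon=O(|x|^3)$. The 3-jet of such a $w$ is that of the linear gauge variation, apart from a weight zero term in $\partial^3a$. The degree $d$ part of $\ell w=0$ gives invariance under the shifts of $\partial^2U$. Taking $\xi,\epsilon=O(|x|^4)$ gives invariance under the shifts of $\partial^3U$.

Now apply Lemma \ref{basic}. For (i), the weight $d+2$ part of $Hw=0$ gives $\bar H_0=0$. For (ii), the weight $d+1$ part gives
\[
\bar H_1(\partial v)=\sum_{\alpha=1}^s Y_\alpha\,\tau_\alpha^{ib}\partial_ia_b
\]
for certain $V^*$-valued functions $Y_\alpha$ of weight $d+1$. For (iii), with $K=\bar H_{\ge2}$, the weight $d+1$ part gives
\[
\sum_\alpha\mu_\alpha(\xi)Y_\alpha+K(\partial_\xi u)=0 .
\]
By (\ref{helm}), $Y_\alpha$ has parts of degree $d-1$, $d$ and $d+1$ only, and $K$ has parts of degree $d-1$ and $d$ only. Writing the degree as a superscript, we obtain for all $\xi$
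\begin{align}
\sum_\alpha\mu_\alpha(\xi)Y_\alpha^{(d-1)}&=0,\label{a}\\
\sum_\alpha\mu_\alpha(\xi)Y_\alpha^{(d)}+K^{(d-1)}(\partial_\xi u)&=0,\label{b}\\
\sum_\alpha\mu_\alpha(\xi)Y_\alpha^{(d+1)}+K^{(d)}(\partial_\xi u)&=0.\label{c}
\end{align}
Equation (\ref{a}) gives $Y_\alpha^{(d-1)}=0$ at generic $\partial^2u$, and hence everywhere.

Next apply $\bar H$ to $v=(0,\,p(x)\,y)$, where $p,y\in W$ and $p(x)=p_ix^i$. The linearization of $\bar T$ annihilates this $v$, and $\bar H_0=0$. So
\begin{equation}\label{euler}
\sum_\alpha\tau_\alpha(p,y)\,Y_\alpha=-\mathcal E\big(p(x)\,y_b\bar J^b\big),
\end{equation}
where $\mathcal E$ is the Euler--Lagrange operator for $U$. If $p$ is a cyclic covector for $F$, the forms $\tau_\alpha(p,\cdot)$ are independent. We can then find $y_1,\dots,y_s$ with
\begin{equation}\label{dual}
\tau_\alpha(p,y_\beta)=\delta_{\alpha\beta}.
\end{equation}
Thus each $Y_\alpha$ is the Euler--Lagrange expression of a linearly gauge invariant Lagrangian.

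\emph{Step 3: $Y_\alpha^{(d)}=0$ and $K^{(d-1)}=0$.} Suppose first that $d=n-s$. Restrict (\ref{b}) to $\xi\in\Xi$. Lemma \ref{trans}(a) gives $K^{(d-1)}=0$, and then (\ref{b}) gives $Y_\alpha^{(d)}=0$.

Suppose next that $d>n-s$, so that $d\ge s+1$. Let $\Pi\subset W$ have dimension $d$, and choose linear coordinates with $\Pi=\mathrm{span}(dx^1,\dots,dx^d)$. Consider the fields $U$ that are a quadratic polynomial plus a function of $x^1,\dots,x^d$. Their third derivatives are sums of terms $z\otimes q^3$ with $q\in\Pi$. Since $d$ generic elements of $\Pi$ span it, Lemma \ref{poly} shows that $y_b\bar J^b=0$ on these fields for every $y\in\Pi$.

So for $p,y\in\Pi$ the Lagrangian in (\ref{euler}) vanishes on all these fields. Vary $U$ by a compactly supported function of $x^1,\dots,x^d$. Every term in the first variation formula depends on these coordinates only. Integration over $\R^d$ then shows that (\ref{euler}) vanishes on the same fields.

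The vectors $(\tau_\alpha(p,y))_\alpha$, with $p,y\in\Pi$, span $\R^s$ when $\Pi$ contains the $s+1$ covectors in (\ref{dual}). They therefore span $\R^s$ for generic $\Pi$. For such $\Pi$, each $Y_\alpha$ vanishes whenever $\partial^jU\in V\otimes S^j\Pi$ for all $j\ge3$, whatever the value of $\partial^2U$. The polarization of $Y_\alpha^{(d)}$ involves only $d$ covectors, and we may take $\Pi$ to be their span. Hence $Y^{(d)}_\alpha=0$. Now (\ref{b}) and Lemma \ref{trans}(a), applied with all of $\R^n$, give $K^{(d-1)}=0$.

\emph{Step 4: $d=n/2$.} The degree $d-1$ part of $\bar H$ has now been shown to vanish. The degree of $T$ in $\partial^3u$ is unchanged by coordinate and gauge transformations, so $\bar T\ne0$ at some regular 1-jet in normal form. There Lemma \ref{rigid} gives $2d\le n$. Since $d\ge n-s\ge n/2$, we have $d=n/2=n-s$.

\emph{Step 5: $K=0$.} What is left of $Y_\alpha$ has degree and weight both equal to $d+1$. It therefore depends only on $\partial^2U$ and $\partial^3U$, and is homogeneous of degree $d+1$ in the latter. It is variational and linearly gauge invariant. Since $2(d+1)>n$, Lemma \ref{rigid} forces $Y_\alpha=0$. Then (\ref{c}) and Lemma \ref{trans}(a) give $K^{(d)}=0$, because $d<n$.

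So $K=0$, and $H_{\ge2}$ has weight at most $d-1=n-s-1$. This is (\ref{goal}).
\end{proof}

We turn to order four. If $\Theta$ in (\ref{recipe}) contains two derivatives of $v$ and has third order coefficients, then $T$ is in general of order five. We shall build $\Theta$ as a determinant in which the fifth derivatives cancel.

\begin{theorem}\label{fourth}
For $G=U(1)$ and $n\ge4$ there is a covariant conserved system of order four that is not variational. Apart from the factor $\sqrt{|g|}$, it is polynomial in $g^{-1}$, $F$, the Riemann tensor and their covariant derivatives.
\end{theorem}

\begin{proof}
Put $N=n(n-1)/2$, so that $N>n$. An endomorphism $\Lambda$ acts on a covariant tensor $X$ by
\[
(\Lambda\cdot X)_{a_1\dots a_k}=\sum_i\Lambda_{a_i}{}^bX_{a_1\dots b\dots a_k}.
\]

\emph{A frame and a bivector.} Define vectors
\[
e_1^a=\nabla^a(F_{bc}F^{bc}),\qquad e^a_{k+1}=F^a{}_b\,e_k^b,\quad 1\le k<n .
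\]
A regular $F$ has a cyclic vector, and $e_1$ can be given any value by a choice of $\partial^2A$. So the $e_k$ form a basis at generic 2-jets.

Look for a bivector $\beta=\sum_{k<l}\beta_{kl}\,e_k\wedge e_l$ such that
\begin{equation}\label{beta}
\beta^{bc}(F\cdot\nabla F)_{abc}=0 .
\end{equation}
Contracting with the $e_k^a$ gives $n$ linear equations for the $N$ unknowns $\beta_{kl}$. Their coefficients are invariants built from $F$ and $\nabla F$. These invariants form an integral domain and $N>n$, so there is a nonzero solution consisting of such invariants. Fix one.

\emph{The form $\Theta$.} For $X=F$ or $X=\nabla F$, put $\hat\delta X=\delta X-\frac12h\cdot X$. On a gauge variation,
\[
\hat\delta X=\nabla_\xi X+\Lambda\cdot X,\qquad\Lambda_{ab}=\nabla_{[a}\xi_{b]} .
\]
Define
\[
B(v)=\big(\hat\delta F_{ab},\ \beta^{bc}\,\hat\delta(\nabla_aF_{bc})\big)\in\Lambda^2W\oplus W .
\]
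On a gauge variation $B$ takes the value
\[
M(\xi,\Lambda)=\Big(\nabla_\xi F+\Lambda\cdot F,\ \ \beta^{bc}\big[\xi^d\nabla_d\nabla_aF_{bc}+(\Lambda\cdot\nabla F)_{abc}\big]\Big).
\]
The linear map $M$ acts between spaces of dimension $N+n$. By (\ref{beta}) we have $M(0,F)=0$, so $M$ is not onto.

Use the $e_k$ and $e_k\wedge e_l$ as inputs of $M$, and contract the outputs with the $e_k$. This turns $M$ into a square matrix of invariants and $B(v)$ into a column of scalars. Let $\rho<N+n$ be the generic rank of $M$. Let $\Theta(v)$ be a minor of size $\rho+1$ of the augmented matrix $(M\,|\,B(v))$ that includes the last column. For a gauge variation that column lies in the image of $M$ at generic jets. So $\Theta$ vanishes on gauge variations there, and by continuity everywhere.

The operator $B$ has order one in $h$ and order two in $a$. Its second order symbol, for $a=y\,e^{p(x)}$, is
\begin{equation}\label{symb}
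\beta(p\wedge y)\,(0,p).
\end{equation}
At a generic jet the first component of $M$ is onto $\Lambda^2W$. Indeed, a bivector annihilating its image is a combination of the $\tau_\alpha$ that annihilates $\nabla F$, and the $\mu_\alpha$ are independent. Since $M$ itself is not onto, $(0,p)$ lies outside its image for generic $p$. We can therefore choose the minor, and a 3-jet $j_0$, so that the second order symbol $\sigma_\Theta(p,y)$ is nonzero at $j_0$.

\emph{The order.} Let $c$ be the value of $R$ at $j_0$, and define $T$ by (\ref{recipe}) with $\phi=R-c$. The coefficients of $\Theta$ have order at most three in $A$ and at most two in $g$. So $E$ has order at most four, and $J$ has order at most four in $g$.

Fifth derivatives of $A$ can enter $J$ only when both integrations by parts act on the $\partial^3A$ in $\sigma_\Theta$. The derivative of $y_bJ^b$ in the direction $z\otimes q^5$ is therefore $\phi\sqrt{|g|}$ times the derivative of $\sigma_\Theta(q,y)$ in the direction $z\otimes q^3$. Adding $z\otimes q^3$ to $\partial^3A$ adds
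\[
\beta(q\wedge z)\,q(\xi)\,(0,q)
\]
to $M(\xi,\Lambda)$. Thus it adds multiples of $(0,q)$ to the columns of $M$. By (\ref{symb}), the last column of the determinant $\sigma_\Theta(q,y)$ is also a multiple of $(0,q)$, so the determinant does not change. Hence $T$ has order at most four.

\emph{The Helmholtz condition.} Evaluate at a jet over $j_0$, where $\phi=0$. The derivative of $y_bJ^b$ with respect to $\partial^4g$, in the direction $h\otimes p^4$, is
\[
\sqrt{|g|}\,\sigma_\Theta(p,y)\,\sigma_R(p,h),
\]
because all other contributions carry an undifferentiated factor $\phi$. Every term of $E$ that contains $\partial^4A$ also carries such a factor, so $\partial E/\partial(\partial^4A)=0$ there. By (\ref{helm}), the displayed product is a block of $H_4$. It is a product of nonzero polynomials, so $H\neq0$.
\end{proof}

\subsection{The non-Abelian Yang--Mills forces}

A Maxwell field has only $\lfloor n/2\rfloor$ independent algebraic invariants. A larger gauge group has more than $n$, and this permits a non-variational system one order lower. We use the Jacobian construction that Navarro and Navarro applied to metric invariants \cite[Prop.~2.1]{NN}. Minors also appear in the flat space examples of \cite{MPV}. The argument covers several Abelian fields as well.

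\begin{theorem}\label{ym}
For $\dim G\ge2$ and $n\ge4$ there is a covariant conserved system of order three that is not variational. It is polynomial in the sense of Theorem \ref{fourth}, and its gravitational part $E$ has order two.
\end{theorem}

\begin{proof}
We first find invariants $I_0,\dots,I_n$, algebraic in $F$, whose differentials with respect to $F$ are independent at some point. Put $D=\dim G$ and $N=n(n-1)/2\ge n+2$.

In Euclidean signature the compact group $O(n)\times G$ acts on $\Lambda^2W\otimes\g$, which has dimension $ND$. Finitely many polynomial invariants separate the orbits. By the constant rank theorem, the maximal rank of their differentials is at least $ND$ minus the largest dimension of an orbit. If $D=2$, then $\g$ is Abelian and this rank is at least $N$. If $D\ge3$, it is at least $ND-N-D\ge2N-3$. In both cases it is at least $n+1$.

By the first fundamental theorem for $O(n)$ \cite{Weyl}, these invariants are sums of complete contractions with the metric. The same formulas define invariants in any signature. Complexification shows that the generic rank is the same.

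With $\langle\,,\rangle$ the metric pairing of $n$-forms and a hat denoting omission, put
\[
c_j=(-1)^j\big\langle dI_0\wedge\dots\wedge\widehat{dI_j}\wedge\dots\wedge dI_n,\ dI_1\wedge\dots\wedge dI_n\big\rangle,
\qquad
\Theta(v)=\sum_{j=0}^nc_j\,\delta I_j .
\]
On a gauge variation $\delta I_j=\xi(I_j)$. Then $\Theta$ is the pairing of $\iota_\xi(dI_0\wedge\dots\wedge dI_n)$ with an $n$-form. It vanishes, since spacetime has no nonzero $(n+1)$-form.

Take $\phi=R$ in (\ref{recipe}). With the convention $\delta I_j=I_j^{ab}h_{ab}+\frac12P_j^{ab}\cdot\delta F_{ab}$, the resulting system is
\begin{equation}\label{ymex}
E^{ab}=\sqrt{|g|}\,R\sum_jc_jI_j^{ab},\qquad
J^b=-\sqrt{|g|}\,\nabla_a\Big(R\sum_jc_jP_j^{ab}\Big).
\end{equation}
The $c_j$ are built from $F$ and $\nabla F$. So $E$ has order two and $J$ has order three.

For $y\in W\otimes\g$, the derivative of $y_b\cdot J^b$ with respect to $\partial^3g$, in the direction $h\otimes p^3$, is
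\[
-\sqrt{|g|}\,\sigma_R(p,h)\sum_jc_j\,p_a\,P_j^{ab}\cdot y_b .
\]
Since $E$ does not contain $\partial^3A$, this is a block of $H_3$. Choose $F$ so that the $P_j$ are independent. By Lemma \ref{rank}, choose $\partial^2A$ so that $dI_1\wedge\dots\wedge dI_n\ne0$. Then $c_0\ne0$, so $\sum_jc_jP_j\ne0$ and the block does not vanish.
\end{proof}

\section{A unified view of the forces}

Let $k_*(G,n)$ be the least order of a covariant conserved system for the metric and a $G$-connection that is not variational. Proposition \ref{second} and Theorem \ref{third} bound it from below, and Theorems \ref{fourth} and \ref{ym} attain these bounds. The only compact connected group of dimension one is $U(1)$. We have therefore proved the following.

\begin{theorem}\label{main}
For every nontrivial compact connected Lie group $G$, every $n\ge4$ and every signature,
\[
k_*(G,n)=\begin{cases}4,& G=U(1),\\ 3,& G\ne U(1).\end{cases}
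\]
The minimum is attained by a polynomial, parity-even system.
\end{theorem}

Thus the threshold is four for gravity with electromagnetism. It is three for gravity with the weak or the strong force, with the full group $U(1)\times SU(2)\times SU(3)$, or with just two Maxwell fields.

The two cases differ in the number of algebraic invariants of the field strength. For $U(1)$ there are $s=\lfloor n/2\rfloor$ of them. At a generic point this leaves $n-s$ directions along which a translation can be undone, to first order, by a rotation and a change of gauge and coordinates. The proof of Theorem \ref{third} shows that these directions give enough identities to remove the Helmholtz operator. For any larger group there are at least $n+1$ invariants. Their gradients then obey a linear relation for reasons of dimension alone, and (\ref{ymex}) turns that relation into a conservation law with no action behind it.

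The Helmholtz operator is linear in $T$. Adding any nonzero multiple of the appropriate example to the Einstein--Maxwell or Einstein--Yang--Mills equations therefore gives a deformation that keeps both identities and has no Lagrangian. Its Helmholtz coefficients are polynomial in the derivatives of the fields, so the failure occurs on a dense open set of jets.

\section{Discussion}

The question was whether the Bianchi identities can stand in for the action principle. At second order, which is the setting of \cite{Dadhich}, the two lead locally to the same covariant equations. Theorem \ref{third} shows that for the two long range forces together this remains true at third order. Beyond the orders in Theorem \ref{main} the identities are strictly weaker than the action principle, and one must choose between them.

Taking $J=0$ and $E$ independent of $A$ in Theorem \ref{third} recovers the local variationality theorem of \cite{AP12}. Our examples have lower order than the purely metric ones constructed or announced in \cite{NN}. They do not settle the question raised there of whether a purely metric example of order four exists.

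The result has three limits. First, as in Takens' problem, it concerns the expressions $E$ and $J$ themselves. We do not ask whether some recombination of the equations is variational, or whether the examples have a well-posed initial value problem. Second, the Lagrangians obtained are local and need not be invariant, as Chern--Simons terms show. Third, the positive results hold for $n=2,3$ as well, but we have not determined the exact threshold for every group in those dimensions.

\emph{In four or more dimensions, the Bianchi identities imply an action through third order for gravity with electromagnetism and through second order for gravity with any larger compact gauge group, and in neither case beyond.}

\end{document}
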